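\documentclass{ws-ijmpa}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\hk}{\hat k}
\newcommand{\hq}{\hat q}
\begin{document}

\title{\bf CAUSAL PARAMETERIZATION OF THE SCATTERING AND PRODUCTION AMPLITUDES NEAR AN INELASTIC THRESHOLD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amplitudes near an $S$-wave inelastic threshold are studied for interactions of finite range and any number of open channels. An exactly unitary formula is given which generates all the causal amplitudes and no others. It is shown that the complex effective range lies in a parabolic region fixed by the energy slopes of the transition phases, and that every point of this region is attained. The truncated formula has explicit error bounds, which decrease geometrically with the order and also control the resonance poles. A sharp criterion tells which complex energies can be poles for given threshold parameters. The corresponding production amplitudes form the general solution of the multichannel Watson relations.
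\end{abstract}

\ccode{PACS numbers: 11.80.Gw, 11.55.Bq, 13.75.Lb}

\section{\bf Introduction}

Resonances lying close to a threshold, like the $a_0(980)$ and the $f_0(980)$, are usually fitted with the Flatt\'e denominator \cite{Flatte}
\be
W=M_R^2-E^2-iM_R(g_1k_1+g_2k_2). \label{Fl}
\ee
Here $E$ is the c.m. energy, $M_R$ is a mass parameter, $g_j$ are couplings, $k_1$ is the momentum in the lower channel and $k_2=k$ is the momentum in the channel which opens. Le\'sniak \cite{Les} observed that three parameters cannot accommodate both a complex scattering length $A$ and a complex effective range $R$. His five-parameter amplitudes can be written as
\be
T_{22}=\frac{1}{F-ik},\quad
T_{12}=\frac{e^{i\phi}\sqrt{-\im F}}{\sqrt{k_1}\,(F-ik)},\quad
1+2ik_1T_{11}=e^{2i\phi}\,\frac{F^*-ik}{F-ik}, \label{L}
\ee
with $F=1/A+\frac12Rk^2$ and $\phi=\delta_0-\arg A$, where $\delta_0$ is the lower channel phase shift at the threshold.

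Unitarity alone gives (\ref{L}) with energy dependent $F$ and $\phi$. A constant $\phi$ therefore leaves an error of order $k^2$ in $T_{11}$ and $T_{12}$, which is the order of the effective range term. We shall see that the omitted slope of $\phi$ also decides which values of $R$ are allowed by causality.

Several other parameterizations are available. The matrix effective range expansion of Ross and Shaw \cite{RS} contains all the terms of order $k^2$, provided that $\det T\neq0$. Sone and Hyodo \cite{SH} found a leading order amplitude which also covers the Flatt\'e case $\det T=0$, and the leading order for any number of channels is treated in Ref.~\refcite{SIH}. Unitary line shapes with many inelastic channels are constructed in Ref.~\refcite{Guo}. The coupled channel expansion has recently been extended to include left-hand cuts \cite{Wu}.

Causality restricts a real effective range through the Wigner bound \cite{Wigner,PC}, which is often invoked for near-threshold states \cite{Baru}. Elhatisari and Lee \cite{EL} extended it, by a Cauchy--Schwarz argument, to coupled partial waves with a common threshold.

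In Sec.~2 we put all causal amplitudes in a form adapted to the threshold. This is the $R$-matrix theory \cite{WE,JL} in a particular basis. We then use it to answer three questions which, to our knowledge, have not been settled before:
\begin{itemize}
\item Which complex values of $R$ are possible when lower channels are open? The necessary and sufficient condition is Eq.~(\ref{bound}).
\item How large can the error of a truncated formula be? Bounds are given in Eqs.~(\ref{err}) and (\ref{errA}).
\item Where can the poles lie if only the threshold parameters are known? The answer is given by the matrix (\ref{Pi}).
\end{itemize}

\section{\bf Scattering Amplitudes}

Consider $n\ge1$ two-body $S$-wave channels which are open at the threshold of the channel $c=n+1$. Put $k=k_c$ and $z=k^2$. The momenta $k_j(z)$, $j\le n$, are real analytic near $z=0$, with $q_j=k_j(0)>0$. We write $\hk=\diag(k_1,\dots,k_c)$ and $\hq=\diag(q_1,\dots,q_n)$. The subscript $o$ selects the first $n$ components of a vector. An overdot means $d/dz$ at $z=0$, a star means complex conjugation, and $x\cdot y=x^Ty$.

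The radial wave functions $u_j(r)$ are free for $r>b$. The amplitudes are defined by the solutions
\be
u_j=\delta_{jl}\,\frac{\sin k_lr}{k_l}+T_{jl}\,e^{ik_jr},\qquad r>b. \label{sol}
\ee
Let $L(z)$ be the space of boundary values $(x,y)=(u(b),u'(b))$ of all solutions. We call the amplitudes {\it causal with range $b$} if the following holds for all nonreal $z$ and for real $z$ near zero. The space $L(z)$ has dimension $n+1$, depends analytically on $z$, obeys $L(z^*)=L(z)^*$, and its elements satisfy
\be
x\cdot\tilde y=y\cdot\tilde x,\qquad \im z\;\im(x^\dagger y)\le0. \label{C}
\ee
These properties are standard for a Schr\"odinger equation with a Hermitian, time reversal invariant interaction confined to $r\le b$ \cite{WE}. The interaction may be nonlocal and may involve compact states. The relations (\ref{C}) follow from Green's identity
\be
x\cdot\tilde y-y\cdot\tilde x=(z-\tilde z)\int u\cdot\tilde u , \label{Green}
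\ee
where the integral covers the interior region, with the appropriate mass weights. With relativistic kinematics (\ref{C}) is an assumption; see Ref.~\refcite{Pas} for its limitations. It is the only dynamical input below.

We also assume throughout that $A=T_{cc}(0)$ has $\im A>0$, and that there is no pole exactly at the threshold. The latter means that no nonzero element of $L(0)$ has $y=i\hk x$.

For a unitary $n\times n$ matrix $V=V_R+iV_I$ define the real constant matrices
\begin{align}
X_0&=\diag(\hq^{-1/2}V_I,\,1), & X_1&=\diag(\hq^{-1/2}V_R,\,0),\nonumber\\
Y_0&=\diag(\hq^{1/2}V_R,\,0), & Y_1&=\diag(-\hq^{1/2}V_I,\,-1). \label{XY}
\end{align}
Put $J_0=Y_0-i\hk X_0$ and $J_1=Y_1-i\hk X_1$.

\medskip\noindent{\bf Proposition 1.} {\it The causal amplitudes with range $b$ are precisely those of the form
\be
T=e^{-i\hk b}\,t\,e^{-i\hk b}-\hk^{-1}e^{-i\hk b}\sin\hk b,\qquad t=XJ^{-1}, \label{T}
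\ee
where $X=X_0+X_1H$, $J=J_0+J_1H$ and
\be
H(z)=H_0+z\int_{-1/\rho}^{1/\rho}\frac{d\sigma(s)}{1-sz},\qquad
H_0=\begin{pmatrix}0&g\\ g^T&h\end{pmatrix}. \label{H}
\ee
Here $V$ is unitary, $g\ne0$ is a real $n$-vector, $h$ is real, $\rho>0$, and $\sigma$ is a finite measure with real symmetric positive semidefinite values. These amplitudes are symmetric and unitary. They have no poles where $\im z>0$ and all $\re k_j>0$, that is, on the upper half of the physical sheet.}

\medskip\noindent{\it Proof.} Introduce the variables $\xi,\eta$ by $x=X_0\xi+X_1\eta$ and $y=Y_0\xi+Y_1\eta$. With $a_\pm=\hq^{-1/2}(y_o\pm i\hq x_o)$ this reads
\be
a_+=V(\xi_o+i\eta_o),\quad a_-=V^*(\xi_o-i\eta_o),\quad x_c=\xi_c,\quad y_c=-\eta_c. \label{a}
\ee
The transformation is real and invertible. Since $V^TV^*=1$, one has
\be
x\cdot\tilde y-y\cdot\tilde x=\eta\cdot\tilde\xi-\xi\cdot\tilde\eta,\qquad
\im\xi^\dagger\eta=-\im x^\dagger y. \label{symp}
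\ee

Take a causal amplitude. An element of $L(0)$ with $a_-=0$ is a multiple of the solution (\ref{sol}) with $l=c$, for which $x_c=A+b\ne0$. Hence $(a_-,x_c)$ are coordinates on $L(0)$. On the subspace $x_c=0$ we can therefore write $a_+=S_ba_-$. The first relation (\ref{C}) makes $S_b$ symmetric, and $L(0)=L(0)^*$ gives $S_b^*S_b=1$. Thus $S_b=VV^T$ for a unitary $V$, which we use in (\ref{XY}).

With this choice $\xi_c=0$ implies $\eta_o=0$ on $L(0)$. If $\xi=0$, then $a_-=0$ and $x_c=0$, so the element vanishes. It follows that near $z=0$ the space $L(z)$ is a graph, $\eta=H(z)\xi$, and that $H(0)$ has the form $H_0$.

The matrix $H$ continues meromorphically to nonreal $z$. By (\ref{C}) and (\ref{symp}) it is symmetric and $\im H/\im z\ge0$. This sign excludes nonreal poles. So $H$ is a Herglotz matrix, real and analytic on some interval $(-\rho,\rho)$. The Nevanlinna representation \cite{GT} gives
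$$H=H_0+Bz+\int_{|\zeta|\ge\rho}\Big(\frac1{\zeta-z}-\frac1\zeta\Big)d\Omega(\zeta),\qquad B\ge0,\quad d\Omega\ge0,$$
which is (\ref{H}) with $s=1/\zeta$. The solution (\ref{sol}) has $y-i\hk x=e^{-i\hk b}e_l$, where $e_l$ is a unit coordinate vector. Hence $\xi=J^{-1}e^{-i\hk b}e_l$, and $x=X\xi$ gives (\ref{T}).

Conversely, for any $V$ and any $H$ of the form (\ref{H}), the graph $\eta=H\xi$ satisfies (\ref{C}) by (\ref{symp}). At $z=0$ the condition $a_-=0$ gives $\xi_o=ig\xi_c$ and $y_c=-(h+ig^2)x_c$, where $g^2=g\cdot g$. Therefore
\be
h+ig^2=-\frac1{A+b}, \label{hg}
\ee
and the two threshold assumptions hold exactly when $g\neq0$.

The first relation (\ref{C}) gives $X^TJ=J^TX$, so $t$ is symmetric. For real $z$ it also gives $\im x^\dagger y=0$, which is flux conservation. Finally put $Y=Y_0+Y_1H$. One has $1+i\hk t=YJ^{-1}$, and $X$ and $Y$ have no common null vector. The poles of $t$ are thus the zeroes of $\det J$, that is, the points at which $(x,i\hk x)\in L(z)$ for some $x\ne0$. At such a point $\im x^\dagger y=\sum_j\re k_j\,|x_j|^2$. This contradicts (\ref{C}) if $\im z>0$ and all $\re k_j>0$. \hfill Q.E.D.

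\medskip
The simplest nontrivial truncation of (\ref{H}) is
\be
H^{(1)}=H_0+k^2G,\qquad G=\dot H=\int d\sigma\ge0. \label{H1}
\ee
It is itself of the form (\ref{H}), so it is exactly unitary and causal. For two channels put $q=q_1$, $V=e^{i\theta}$ and
$$\lambda_0=\cos\theta-i\frac{k_1}{q}\sin\theta,\qquad \lambda_1=\sin\theta+i\frac{k_1}{q}\cos\theta .$$
Then $\det J=\sqrt q\,D$, where
\be
D=-(\lambda_0-\lambda_1H_{11})(H_{22}+ik)-\lambda_1H_{12}^2, \label{D}
\ee
and the three amplitudes are
\begin{gather}
t_{11}=\frac{H_{12}^2\cos\theta-(\sin\theta+H_{11}\cos\theta)(H_{22}+ik)}{qD},\nonumber\\
t_{12}=\frac{H_{12}}{\sqrt q\,D},\qquad t_{22}=\frac{\lambda_0-\lambda_1H_{11}}{D}. \label{t2}
\end{gather}
With (\ref{H1}) and a chosen $b$ they depend on six real parameters. For $b=\theta=G_{11}=G_{12}=0$ one recovers the Flatt\'e denominator (\ref{Fl}). For $b=0$ and $G=0$ one obtains the constant $K$-matrix amplitudes of Refs.~\refcite{SH} and \refcite{SIH}.

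\section{\bf Allowed Values of the Complex Effective Range}

Define
\be
F=\frac1{T_{cc}}+ik=\frac1A+\frac12Rz+\dots,\qquad
w_j=\sqrt{k_j}\,\frac{T_{jc}}{T_{cc}}=|w_j|e^{i\phi_j},\quad j\le n. \label{Fw}
\ee
These functions are analytic in $z$. Indeed, the solution (\ref{sol}) with $l=c$, divided by $T_{cc}$, is
\be
\psi_c=\cos kr+F\,\frac{\sin kr}{k},\qquad \psi_j=\frac{w_j}{\sqrt{k_j}}\,e^{ik_jr}. \label{psi}
\ee
It is selected in $L(z)$ by the conditions $y_j=ik_jx_j$ for $j\le n$ and $x_c\cos kb-y_ck^{-1}\sin kb=1$. They are analytic in $z$ and have a unique solution at $z=0$.

Put $\gamma_j=|w_j(0)|^2$. Flux conservation gives $\sum_j\gamma_j=-\im(1/A)$. The weighted slope of the transition phases is
\be
\tau=\im\sum_jw_j^*\dot w_j=\sum_j\gamma_j\dot\phi_j .
\ee
We also need two lengths which depend only on $b$, $A$, $w_j(0)$ and the kinematics:
\begin{align}
R_b&=2b+\frac{2b^2}{A}+\frac{2b^3}{3A^2}-2i\sum_j\frac{\dot k_j}{q_j}\,w_j(0)^2e^{2iq_jb},\\
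\ell_b&=2b+2b^2\,\re\frac1A+\frac{2b^3}{3|A|^2}+4b\sum_j\gamma_j\dot k_j .
\end{align}

\medskip\noindent{\bf Proposition 2.} {\it Let $\im A>0$ and $\sum_j|w_j(0)|^2=-\im(1/A)$. A causal amplitude with range $b$ and with the parameters $A$, $w_j(0)$, $R$, $\tau$ exists if and only if}
\be
|R-R_b|+\re R\le\ell_b+4\tau . \label{bound}
\ee

\medskip\noindent{\it Proof.} Let $(x,y)$ be the boundary values of $\psi$. At $z=0$ one has $x_c=1+b/A$, $a_-=0$ and $a_+=2ie^{i\hq b}w$. From (\ref{a}) we get
\be
\xi=(1+b/A)\begin{pmatrix}ig\\1\end{pmatrix},\qquad e^{i\hq b}w(0)=(1+b/A)\,Vg. \label{xi}
\ee
For a fixed $(\tilde x,\tilde y)\in L(0)$, Eq.~(\ref{symp}) gives $x\cdot\tilde y-y\cdot\tilde x=\xi(z)^T(H(z)-H_0)\tilde\xi$. Its derivative at $z=0$ is
\be
\dot x\cdot\tilde y-\dot y\cdot\tilde x=\xi^TG\tilde\xi . \label{der}
\ee
We apply this with $(\tilde x,\tilde y)$ equal to $(x,y)$ and to $(x^*,y^*)$.

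In the channel $c$ one has
$$\dot x_c=-\frac{b^2}2-\frac{b^3}{6A}+\frac{bR}2,\qquad \dot y_c=-b-\frac{b^2}{2A}+\frac R2,$$
and $(\tilde x_c,\tilde y_c)=(1+b\tilde F,\tilde F)$ with $\tilde F=1/A$ or $1/A^*$. This channel contributes
$$b+\frac{b^2}{2}\Big(\frac1A+\tilde F\Big)+\frac{b^3\tilde F}{3A}-\frac R2$$
to the left side of (\ref{der}). In an open channel (\ref{psi}) gives
$$\dot x_jy_j-\dot y_jx_j=-i\dot k_jx_j^2,\qquad
\dot x_jy_j^*-\dot y_jx_j^*=2b\gamma_j\dot k_j-2iw_j^*\dot w_j .$$
We add the channels and use the fact that $\xi^\dagger G\xi$ is real. The result is
\be
Z\equiv\xi^TG\xi=\tfrac12(R_b-R),\qquad
N\equiv\xi^\dagger G\xi=\tfrac12(\ell_b+4\tau-\re R). \label{ZN}
\ee
Since $G\ge0$, the Cauchy--Schwarz inequality gives $|Z|\le N$. This is (\ref{bound}).

Suppose now that (\ref{bound}) holds. Choose $h$ and $g$ according to (\ref{hg}). The vectors $e^{i\hq b}w(0)$ and $(1+b/A)g$ have the same squared norm $\im A/|A|^2$, so a unitary $V$ satisfying (\ref{xi}) exists. Define $Z$ and $N$ by the right sides of (\ref{ZN}). The matrix
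$$\frac12\begin{pmatrix}N+\re Z&\im Z\\ \im Z&N-\re Z\end{pmatrix}$$
is positive semidefinite because $|Z|\le N$. The vectors $\re\xi$ and $\im\xi$ are linearly independent, so this matrix is their Gram matrix with respect to some real $G\ge0$. The amplitude built from $H_0+zG$ is causal by Proposition 1. It has the given $A$ and $w_j(0)$, and by (\ref{ZN}) it has the given $R$ and $\tau$. \hfill Q.E.D.

\medskip
The existence statement refers to the whole class (\ref{C}); it is not claimed for local potentials alone. For a Schr\"odinger equation (\ref{Green}) gives $Z=\int\psi\cdot\psi$ and $N=\int|\psi|^2$. The two relations (\ref{ZN}) are then versions of Bethe's formula \cite{Bethe} and of the dwell time formula \cite{Smith}.

The inequality (\ref{bound}) describes a region of the $R$ plane bounded by a parabola with focus $R_b$. When the channels decouple it becomes the elastic bound $R\le2b+2b^2/A+2b^3/(3A^2)$ of Ref.~\refcite{PC}. For $b=0$ and constant momenta in the open channels it reads
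\be
|R|+\re R\le4\sum_j\gamma_j\dot\phi_j . \label{simple}
\ee
In this limit a constant phase, as in (\ref{L}), is compatible only with a real $R\le0$. On the other hand, a growing phase permits a positive $\re R$, up to $2\tau$. At zero range this is impossible in elastic scattering.

For two channels these relations express the six parameters of (\ref{t2}) through $A$, $R$, $\phi$ and $\dot\phi$. The values of $h$ and $g>0$ follow from (\ref{hg}), and $\theta=\phi+qb-\arg(1+b/A)$. With $Z'=Z/(1+b/A)^2$ and $N'=N/|1+b/A|^2$ one finds
\be
G_{11}=\frac{N'-\re Z'}{2g^2},\qquad G_{12}=\frac{\im Z'}{2g},\qquad G_{22}=\frac{N'+\re Z'}{2}. \label{Gobs}
\ee

\section{\bf Truncation Errors and Pole Positions}

An approximant $H^{(p)}$ of order $p\ge1$ is obtained by replacing $\sigma$ in (\ref{H}) by a positive measure $\sigma_p$ on the same interval, with the same moments of degree less than $p$. For $p=1$ we can take (\ref{H1}). For $p=2m$ we can take the block Gauss rule \cite{GM}:
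\be
H^{(2m)}=H_0+z\,C^T(1-z\Lambda)^{-1}C. \label{Gauss}
\ee
Here $\Lambda$ is the multiplication by $s$ in $L^2(\sigma)$, compressed to the vector polynomials of degree less than $m$, and $C$ embeds the constant vectors. Then $\|\Lambda\|\le1/\rho$ and $C^T\Lambda^lC=\int s^ld\sigma$ for $l<2m$. In a fit, any real $C$ and any real symmetric $\Lambda$ give a unitary and causal amplitude.

Let $t^{(p)}$ and $J^{(p)}$ be calculated with $H^{(p)}$, and let $\mathsf T_p$ be the Chebyshev polynomial. For $z$ outside the real rays $|z|\ge\rho$ define
\begin{gather}
\epsilon=\frac{2|z|}{d(z)\,|\mathsf T_p(\rho/z)|},\qquad d(z)=\min_{|s|\le1/\rho}|1-sz|, \label{eps}\\
U_l=G^{1/2}(J^{(p)})^{-1}e_l,\qquad \Xi=G^{1/2}(J^{(p)})^{-1}J_1G^{1/2}.
\end{gather}
These quantities depend only on the approximant and on $\rho$.

\medskip\noindent{\bf Proposition 3.} {\it On any sheet, at a point where $J^{(p)}$ is invertible and $\epsilon\|\Xi\|<1$,
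\be
|t_{jl}-t^{(p)}_{jl}|\le\frac{\epsilon\,\|U_j\|\,\|U_l\|}{1-\epsilon\|\Xi\|}. \label{err}
\ee
Let these conditions hold on a simple closed contour in the $k$ plane. Suppose that on and inside it the $k_j$ are analytic and $z$ avoids the two rays. Then the contour encloses the same number of poles of $T$ and of its approximant, counted as zeroes of $\det J$ and $\det J^{(p)}$.}

\medskip\noindent{\it Proof.} The function
$$\frac1{1-sz}\Big[1-\frac{\mathsf T_p(\rho s)}{\mathsf T_p(\rho/z)}\Big]$$
is a polynomial in $s$ of degree $p-1$. It has equal integrals with respect to $\sigma$ and $\sigma_p$, so
$$H-H^{(p)}=\frac{z}{\mathsf T_p(\rho/z)}\int\frac{\mathsf T_p(\rho s)}{1-sz}\,d(\sigma-\sigma_p).$$
Both measures have total mass $G$, and $|\mathsf T_p(\rho s)|\le1$. By the Cauchy--Schwarz inequality,
$|u^\dagger(H-H^{(p)})v|\le\epsilon\|G^{1/2}u\|\,\|G^{1/2}v\|$ for all vectors $u,v$. Hence $H-H^{(p)}=G^{1/2}\Delta G^{1/2}$ with $\|\Delta\|\le\epsilon$.

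From $J-J^{(p)}=J_1(H-H^{(p)})$ we obtain, for $0\le\lambda\le1$,
\be
\det[J^{(p)}+\lambda(J-J^{(p)})]=\det J^{(p)}\,\det(1+\lambda\Xi\Delta)\neq0 . \label{hom}
\ee
In particular $J$ is invertible, and
\be
G^{1/2}J^{-1}e_l=(1+\Xi\Delta)^{-1}U_l . \label{GJ}
\ee
The symmetry of $t$ and Eq.~(\ref{symp}) give
\begin{align}
t-t^{(p)}&=(J^T)^{-1}\big(X^TY^{(p)}-Y^TX^{(p)}\big)(J^{(p)})^{-1}\nonumber\\
&=(J^T)^{-1}\big(H-H^{(p)}\big)(J^{(p)})^{-1}. \label{diff}
\end{align}
Inserting (\ref{GJ}) proves (\ref{err}). The statement about the poles follows from (\ref{hom}) and the argument principle. \hfill Q.E.D.

\medskip
For $p=1$ and $|k|^2<\rho$ one has $\epsilon\le2|k|^4/(\rho-|k|^2)$. The six-parameter formula thus has an error of order $k^4$ in every amplitude, compared with $k^2$ for (\ref{L}). At order $p$ the error is $O(k^{2p+2})$. At fixed $z$ outside the rays $|\mathsf T_p(\rho/z)|$ grows geometrically with $p$. The approximants therefore converge away from the poles on all the sheets, also for complex $z$ with $|z|>\rho$.

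The number $\rho$ is a lower bound on the distance to the nearest singularity of $H$. The resonance itself need not limit it: for the Flatt\'e amplitude $H$ is linear and $\rho$ can be arbitrarily large. However, $\rho$ is not fixed by the threshold parameters and has to be supplied as an input.

The next result does not need $\rho$. By (\ref{diff}), causal amplitudes with range $b$ agree through order $k^2$ precisely when they can be written with the same $V$, $H_0$ and $G$. Assume that $G>0$. For a point with $\im z\ne0$ on any sheet define the Hermitian matrix
\be
\Pi=-\frac{\re\hk}{\im z}-\frac{1}{|z|^2}\,M^*G^{-1}M^T,\qquad M=J_0+J_1H_0 . \label{Pi}
\ee

\medskip\noindent{\bf Proposition 4.} {\it If the largest eigenvalue of $\Pi$ is negative, no causal amplitude with the given $b$, $V$, $H_0$ and $G$ has a pole at this point. If it is positive, at least one such amplitude has a pole there.}

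\medskip\noindent{\it Proof.} We use one step of the Nevanlinna algorithm, known from the moment problem \cite{Akh}. Put
\be
\Gamma(z)=\frac{G^{-1}}z-\big(H(z)-H_0\big)^{-1}. \label{Gam}
\ee
Since $G>0$, Eq.~(\ref{H}) gives $\im H/\im z>0$. Thus $-(H-H_0)^{-1}$ is a Herglotz matrix, with the pole term $-G^{-1}/z$. Removing this term from its Nevanlinna representation leaves a symmetric Herglotz matrix $\Gamma$, real and analytic near zero. Conversely, any such $\Gamma$ gives a matrix $H=H_0+z(G^{-1}-z\Gamma)^{-1}$ of the form (\ref{H}) with $\dot H=G$.

A pole occurs when $(x,i\hk x)\in L(z)$ for some $x\ne0$. By (\ref{symp}) this pair has the coordinates $\xi=-J_1^Tx$ and $\eta=J_0^Tx$. Define
$$v=\eta-H_0\xi=M^Tx,\qquad v'=G^{-1}v/z-\xi .$$
The condition $\eta=H\xi$ is equivalent to $v'=\Gamma(z)v$. Moreover $\im\xi^\dagger v=\im\xi^\dagger\eta=-x^\dagger(\re\hk)x$, so
\be
\frac{\im v^\dagger v'}{\im z}=x^\dagger\Pi x . \label{vv}
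\ee
If $v'=\Gamma(z)v$, the left side is nonnegative. This proves the first statement.

Now let $x^\dagger\Pi x>0$, so that $v\neq0$. It is enough to find real symmetric matrices $\Gamma_0$ and $\Gamma_1\ge0$ with $(\Gamma_0+z\Gamma_1)v=v'$, since they define a linear Herglotz matrix.

If $\re v$ and $\im v$ are linearly independent, take $\Gamma_1$ equal to $x^\dagger\Pi x/\|v\|^2$ times the unit matrix. By (\ref{vv}) the vector $r=v'-z\Gamma_1v$ obeys $\re v\cdot\im r=\im v\cdot\re r$. This is the condition for a real symmetric $\Gamma_0$ to exist with $\Gamma_0\re v=\re r$ and $\Gamma_0\im v=\im r$.

Otherwise we change the phase of $x$ so that $v$ is real. Put $u=\im v'/\im z$ and $\Gamma_1=uu^T/(v\cdot u)$, where $v\cdot u>0$ by (\ref{vv}). Then $r=v'-z\Gamma_1v$ is real, and again $\Gamma_0$ exists. \hfill Q.E.D.

\medskip
Only the points at which the largest eigenvalue vanishes are left undecided. The argument uses no property of $H_0$ except that it is real and symmetric. It can therefore be repeated with $(\Gamma,v,v')$ in place of $(H,\xi,\eta)$. If the amplitudes are known through order $k^6$ and $\dot\Gamma>0$, the form $x^\dagger\Pi x$ is lowered by $|z|^{-2}\|\dot\Gamma^{-1/2}(v'-\Gamma(0)v)\|^2$. Continuing in this way, as long as the derivatives are positive definite, one obtains nested regions, each sharp for the data used.

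\section{\bf The $a_0(980)$ Threshold Parameters}

As an illustration we insert the values quoted in Ref.~\refcite{Les} for the $\pi\eta$--$K\overline K$ model of Ref.~\refcite{FL}:
$$A=(0.17+0.41\,i)~{\rm fm},\qquad R=(-11.32-3.18\,i)~{\rm fm}.$$
They give $\gamma_1=2.08$ fm$^{-1}$ and $|R|+\re R=0.44$ fm. The simplified inequality (\ref{simple}) then requires $\dot\phi\ge0.05$ fm$^2$.

The variation of the $\pi\eta$ momentum matters here. Relativistic kinematics gives $q=1.65$ fm$^{-1}$ and $\dot k_1=0.28$ fm, so that $R_b=-0.70\,i\,e^{2i\phi}$ fm at $b=0$. For $\dot\phi=0$ the condition (\ref{bound}) becomes $\cos(2\phi+74^\circ)\ge0.64$. At zero range a constant phase is thus allowed only for $\delta_0$ between about $5^\circ$ and $55^\circ$, modulo $180^\circ$. The Flatt\'e value $\delta_0=\arg A=67^\circ$ lies outside this interval and requires $\dot\phi\ge0.03$ fm$^2$.

For these parameters a small range is enough to lift the restriction. At $\phi=\dot\phi=0$ and $b=0.3$ fm the two sides of (\ref{bound}) equal $1.50$ fm and $1.54$ fm. The numbers above therefore constrain zero-range fits and do not contradict the model of Ref.~\refcite{FL}.

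The square root in (\ref{L}) vanishes at $k^2=2\,\im A/(|A|^2\im R)=-1.31$ fm$^{-2}$, or $E\approx0.88$ GeV. This gives $T_{12}$ a branch point within the physical $\pi\eta$ region, where no channel opens. The amplitudes (\ref{t2}) with (\ref{H1}) are rational in $k_1$ and $k$, so they have no such point.

\section{\bf Formulae for the Production Amplitudes}

For a source without strong interactions in the initial state, the vector $\mathcal A$ of production amplitudes obeys the generalized Watson relations
\be
\im\mathcal A=T\,(\re\hk)\,\mathcal A^* . \label{Wat}
\ee
We impose them on both sides of the threshold. Below it $\re k=0$, and $\mathcal A_c$ means the analytic continuation.

\medskip\noindent{\bf Proposition 5.} {\it The solutions of (\ref{Wat}) which are analytic in $k$ near $k=0$ are precisely
\be
\mathcal A=e^{-i\hk b}\,(J^T)^{-1}f(z), \label{prod}
\ee
with $f$ real analytic in $z$. Under the conditions of (\ref{err}), the replacement of $H$ by $H^{(p)}$ at fixed $f$ gives an error}
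\be
|\mathcal A_l-\mathcal A_l^{(p)}|\le|e^{-ik_lb}|\,
\frac{\epsilon\,\|U_l\|\,\|f^T(J^{(p)})^{-1}J_1G^{1/2}\|}{1-\epsilon\|\Xi\|}. \label{errA}
\ee

\medskip\noindent{\it Proof.} The matrices
$$\alpha=\cos(\hk b)X-\hk^{-1}\sin(\hk b)Y,\qquad \beta=\hk\sin(\hk b)X+\cos(\hk b)Y$$
are real for real $z$. The Jost matrix is $\mathcal J=e^{i\hk b}J=\beta-i\hk\alpha$, and (\ref{T}) is equivalent to $T=\alpha\mathcal J^{-1}$. Since $\mathcal J^*=\mathcal J+2i(\re\hk)\alpha$ and $T$ is symmetric, we have
$$\mathcal J^\dagger=\mathcal J^T(1+2iT\re\hk).$$
Equation (\ref{Wat}) says that $\mathcal A=(1+2iT\re\hk)\mathcal A^*$. It therefore holds if and only if $f=\mathcal J^T\mathcal A$ is real. A function analytic in $k$ and real for both $k>0$ and $k/i>0$ is even in $k$ and has real Taylor coefficients. This proves (\ref{prod}). The bound (\ref{errA}) follows from (\ref{GJ}) and from
$J^{-1}-(J^{(p)})^{-1}=-(J^{(p)})^{-1}J_1G^{1/2}\Delta G^{1/2}J^{-1}$. \hfill Q.E.D.

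\medskip
Equation (\ref{prod}) is the counterpart, in the present basis, of Aitchison's production vector \cite{Ait}. For two channels it reads
\begin{align}
\mathcal A_1&=e^{-ik_1b}\,\frac{H_{12}f_2-(H_{22}+ik)f_1}{\sqrt q\,D},\\
\mathcal A_2&=e^{-ikb}\,\frac{\lambda_1H_{12}f_1+(\lambda_0-\lambda_1H_{11})f_2}{D}.
\end{align}
The form $\mathcal A=T\tilde f$ of Ref.~\refcite{Les} corresponds to $f=\alpha^T\tilde f$. With a regular $\tilde f$ it is general only where $\det T\ne0$. In the Flatt\'e limit, for example, it forces $f_1=0$ and omits direct production in the lower channel.

For a two-channel fit one chooses $b$, takes $H$ from (\ref{H1}) and takes $f_1$, $f_2$ linear in $k^2$. The fitted quantities are $A$, $R$, $\phi$ and $\dot\phi$, restricted by (\ref{bound}), and four real production constants. This is one fitted parameter more than in Ref.~\refcite{Les}, and all the neglected terms are of order $k^4$. The part of the error which comes from truncating $f$ depends on the source and is not included in (\ref{errA}).

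No relation between the particle masses has been used, so the formulae apply to any isolated two-body $S$-wave threshold with open two-body $S$-wave channels below it. Long-range exchanges, such as those of Ref.~\refcite{Wu}, and three-body channels lie outside the assumptions of Sec.~2.

\end{document}
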